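\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsfonts,amsthm,amsmath}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\w}{\mathsf{w}}
\newcommand{\bl}{\mathsf{b}}
\newcommand{\e}{\mathsf{e}}
\newcommand{\Ms}{\mathsf{M}}
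\newcommand{\ba}{\mathbf{a}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rk}{rk}

\title{The Schwarzian octahedron recurrence (dSKP equation)\\
on all root lattices of type $A$: explicit solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve the Cauchy problem for the discrete Schwarzian KP equation (dSKP) on
the root lattice $Q(A_{N-1})$, for every $N\geq4$. Each value of the solution
is a monomial times a ratio of two partition functions of oriented dimers. The
underlying graph lies over the initial surface, with multiplicities obtained by
counting sign changes. The case $N=4$ is the main theorem of Affolter,
de~Tili\`ere and Melotti~\cite{ATM1}, who asked for the general case
in~\cite{ATM2}. Our result also covers matrix-valued solutions, for which the
ratio becomes a Schur complement. We characterize the points that the
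recurrence reaches from a given surface, and we bound the growth of degrees.
Finally, we extend Speyer's formula for the dKP equation~\cite{Speyer} to a
determinantal expression of any Pl\"ucker coordinate in any plabic cluster.
\end{abstract}

\section{Introduction}\label{sec:intro}

The dSKP equation ties together six values placed at the vertices of an
octahedron. It goes back to~\cite{NCWQ,DN}, and it is the algebraic form of
Menelaus' theorem~\cite{KS}. Because it is multidimensionally
consistent~\cite{ABS}, it can be imposed simultaneously on all octahedra of the
root lattice
\[
\Lambda=Q(A_{N-1})=\{q\in\Z^N : q_1+\dots+q_N=0\},\qquad N\geq4 .
\]
These octahedra have vertices $[st]=m+e_{i_s}+e_{i_t}$, $1\leq s<t\leq4$, where
$(e_i)$ is the canonical basis and $i_1,\dots,i_4$ are distinct. With
$x_{st}=x([st])$, the equation reads
\begin{equation}\label{eq:dskp}
(x_{13}-x_{34})^{-1}(x_{34}-x_{23})(x_{23}-x_{24})^{-1}(x_{24}-x_{12})
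(x_{12}-x_{14})^{-1}(x_{14}-x_{13})=-1 .
\end{equation}
We allow $x$ to take values in the algebra $M_r(\C)$ of $r\times r$ matrices,
with the factors in this order; see~\cite{DK} for the history and geometry of
the noncommutative equation.

For $N=4$ and $r=1$, Affolter, de~Tili\`ere and Melotti expressed the solution
in terms of its initial data, as a ratio of two partition functions of
\emph{oriented dimers} on one of Speyer's planar
graphs~\cite[Theorem~3.4]{ATM1}. In the introduction of~\cite{ATM2} they point
out that several geometric systems are governed by dSKP on lattices of higher
rank. They ask whether the equation can be solved there too, possibly with
oriented dimers. The purpose of this paper is to answer this question.

Initial data $a=(a_f)$ are prescribed at the vertices $f$ of an \emph{initial
surface} $\Sigma\subset\Lambda$, made of black and white polygons called cells.
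For $N=4$, the graphs of the height functions of~\cite{Speyer,ATM1} are such
surfaces. Fix a point $p\in\Lambda$, and read the coordinates of $y-p$ in cyclic
order. We say that $y$ is \emph{separated} from $p$ if they change sign at most
twice. For $y$ inside a cell $c$, write the number of sign changes as $2n_c+2$.
We construct a signed bipartite graph $G_p$ with $n_c$ vertices above each cell
$c$, and we denote by $Z(G_p,a)$ its partition function of oriented dimers. Here
is a first form of the main result; the full statement is
Theorem~\ref{thm:main}, together with Proposition~\ref{prop:access}.

\begin{theorem}\label{thm:intro}
Let $N\geq4$, let $x:\Lambda\to\C\setminus\{0\}$ satisfy the dSKP equation, and
let $a$ be its restriction to an unbounded initial surface $\Sigma$. Let $p$ be
a point outside $\Sigma$ that is separated from all but finitely many vertices
of $\Sigma$. Then $Z(G_p,a)\neq0$ and
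\begin{equation}\label{eq:ratio}
x(p)=(-1)^n\,\prod_f a_f^{m_f}\ \frac{Z(G_p,a^{-1})}{Z(G_p,a)},
\end{equation}
where $2n$ is the number of vertices of $G_p$, and the exponents $m_f\geq0$ are
the ranks of explicit local matrices.
\end{theorem}

The condition on $p$ cannot be weakened: it holds exactly when $p$ is reached
from $\Sigma$ by finitely many local moves. For every $N$ there are surfaces for
which it holds at all points. On these, the degree of $x(p)$ grows at most
quadratically (Corollary~\ref{cor:degree}). Formula~\eqref{eq:ratio} also holds
for bounded surfaces, such as those given by maximal weakly separated
collections of $k$-subsets of $[N]=\{1,\dots,N\}$.

\begin{example}
Take $N=5$ and $k=2$, with initial data at $12,23,34,45,15,13,14$, and let
$p=25$. Then $n=3$, the seven exponents equal $1$, and
\[
Z(G_p,a)=\det\begin{pmatrix}
a_{13}-a_{12}&a_{14}-a_{13}&a_{15}-a_{14}\\
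a_{23}-a_{13}&a_{13}-a_{34}&0\\
0&a_{34}-a_{14}&a_{14}-a_{45}
\end{pmatrix}.
\]
For the solution $x(ij)=i+j$ one finds $Z(G_p,a)=18$, $Z(G_p,a^{-1})=-1/900$
and $\prod a_f=113400$, so that \eqref{eq:ratio} returns $7$, as it should.
\end{example}

When $N=4$, all multiplicities $n_c$ are $0$ or $1$, and we recover the theorem
of~\cite{ATM1}. From $N=6$ on, larger multiplicities occur. We treat them by
attaching to each cell a vector space of dimension $n_c$. In general we do not
claim that $G_p$ is planar, nor that the fraction \eqref{eq:ratio} is reduced.

Our second contribution is the matrix-valued case. The partition function is
the determinant of an operator $K(a)$, and we show that for every $r$ the matrix
$x(p)$ is a Schur complement of $K(a)$ in an explicit bordered operator.

The third concerns the dKP equation, or octahedron recurrence, which was solved
on $Q(A_3)$ by Speyer~\cite{Speyer}. On $k$-subsets, this equation is the
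three-term Pl\"ucker relation. The following is made precise in
Theorem~\ref{thm:dkp}.

\begin{theorem}\label{thm:intro_dkp}
Let $\cC$ be a maximal weakly separated collection of $k$-subsets of $[N]$, and
let $p\notin\cC$ be a $k$-subset. The Pl\"ucker coordinate $\Delta_p$ equals
$\prod_{f\in\cC}\Delta_f^{m_f}$ times the determinant of a signed adjacency
matrix of $G_p$, with edge weights $1/(\Delta_f\Delta_{f'})$.
\end{theorem}

For comparison, the dimer formulas of Marsh and Scott~\cite{MSc} and of Muller
and Speyer~\cite{MSp} compute \emph{twisted} Pl\"ucker coordinates.

Several ingredients come from earlier work. Induction on local moves is the
strategy of~\cite{Speyer,ATM1}, and our Schur complement is related to the
kernel formula of~\cite[Theorem~5.3]{ATM1}. The link between dSKP and the spider
move is due to~\cite{Aff,KLRR}, and the linear system of
Section~\ref{sec:def} is a form of the linear problem for Desargues
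maps~\cite{Doliwa}. Planar bipartite graphs as carriers of dSKP data on $A_n$,
and the consistency of their moves, are studied in~\cite{AGGR}. Dimer models
with vector spaces at the vertices were introduced in~\cite{KO}, and their local
moves are considered in~\cite{AEKOW}. Planar analogues of the Aztec diamond with
more than four directions appear in~\cite{BBG}. The idea of counting sign
changes was suggested by the extension groups of rank one modules in
Grassmannian cluster categories~\cite{JKS,BB}. Apart from classical facts, the
proofs use only the results of~\cite{OPS,OS} recalled in Theorem~\ref{thm:ws}.

\subsection*{Plan of the paper}
Section~\ref{sec:setup} introduces the recurrence, initial surfaces and local
moves. In Section~\ref{sec:solution} we define $K(a)$ and $G_p$, then state and
prove Theorem~\ref{thm:main}. Section~\ref{sec:access} determines the points
reached by the recurrence, which completes the proof of
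Theorem~\ref{thm:intro}, and bounds the degrees. Section~\ref{sec:dkp} is
devoted to the dKP equation.

\section{The dSKP recurrence \& tilings}\label{sec:setup}

In Section~\ref{sec:def} we rewrite the equation as a rank condition. In
Section~\ref{sec:tilings} we set up the Cauchy problem, and in
Section~\ref{sec:ws} we recall what we need about weak separation.

\subsection{Definition}\label{sec:def}

Place the indices $1,\dots,N$ on a circle. We always label an octahedron so that
$i_1,i_2,i_3,i_4$ are in cyclic order. Its \emph{poles} are $[13]$ and $[24]$,
and the other four vertices form its \emph{equator}. Its twelve edges join the
vertices that share an index.

\begin{definition}
Six matrices $x_{st}\in M_r(\C)$ \emph{satisfy dSKP} if their differences along
the twelve edges are invertible and \eqref{eq:dskp} holds.
\end{definition}

For $\beta_1,\dots,\beta_4\in\C^r$, put
\begin{align*}
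R_1&=(x_{14}-x_{13})\beta_2+(x_{12}-x_{14})\beta_3+(x_{13}-x_{12})\beta_4,\\
R_2&=(x_{24}-x_{23})\beta_1+(x_{12}-x_{24})\beta_3+(x_{23}-x_{12})\beta_4,\\
R_3&=(x_{34}-x_{23})\beta_1+(x_{13}-x_{34})\beta_2+(x_{23}-x_{13})\beta_4,\\
R_4&=(x_{34}-x_{24})\beta_1+(x_{14}-x_{34})\beta_2+(x_{24}-x_{14})\beta_3.
\end{align*}

\begin{lemma}\label{lem:dskp}
Suppose that the twelve differences are invertible.
\begin{enumerate}
\item Equation~\eqref{eq:dskp} holds if and only if the solutions of
$R_1=R_2=R_3=R_4=0$ form a space of dimension $2r$. In that case any two of
these equations imply the other two. In particular, \eqref{eq:dskp} is invariant
under permutations of $1,2,3,4$.
\item Equation~\eqref{eq:dskp} is preserved by $x\mapsto(x-z)^{-1}$,
$z\in M_r(\C)$, whenever this map is defined at the six values.
\item If \eqref{eq:dskp} holds and $y_{st}=(x_{st}-x_{13})^{-1}$ is defined for
$st\neq13$, then
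\begin{equation}\label{eq:limit}
(y_{24}-y_{23})^{-1}(y_{12}-y_{24})=(y_{34}-y_{23})^{-1}(y_{12}-y_{14}).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
We have $R_1-R_2+R_3-R_4=0$, and the vectors with
$\beta_1=\dots=\beta_4$ are solutions. So we may drop $R_4$ and set $\beta_4=0$.
Then $R_1,R_2,R_3$ successively express $\beta_3$ through $\beta_2$, $\beta_1$
through $\beta_3$, and $\beta_2$ through $\beta_1$. The composite map is minus
the left-hand side of \eqref{eq:dskp}. It fixes a space of dimension $r$ exactly
when \eqref{eq:dskp} holds. Next, two equations $R_s=R_t=0$ always define a
space of dimension $2r$, because they determine $\beta_s,\beta_t$ from the other
two unknowns. Permutations of the indices permute the $R_s$ up to sign. This
proves 1.

For 2, translations clearly preserve the equation. The identities
\[
g^{-1}-h^{-1}=-g^{-1}(g-h)h^{-1}=-h^{-1}(g-h)g^{-1}
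\]
show that inversion conjugates its left-hand side by $x_{13}$. For 3, translate
so that $x_{13}=0$. The same identities turn \eqref{eq:dskp} into
$(y_{23}-y_{34})(y_{24}-y_{23})^{-1}(y_{12}-y_{24})(y_{14}-y_{12})^{-1}=1$.
\end{proof}

Equation~\eqref{eq:dskp} expresses $T=(x_{23}-x_{24})^{-1}(x_{24}-x_{12})$
through the five values other than $x_{24}$. The matrix
$1+T=(x_{23}-x_{24})^{-1}(x_{23}-x_{12})$ is invertible, and
$x_{24}=(x_{12}+x_{23}T)(1+T)^{-1}$. Thus the value at one pole exists on a
Zariski open set of the other five values, where it is unique and depends on
them regularly.

\begin{example}\label{ex:linear}
If $\alpha_1,\dots,\alpha_N\in\C$ are linearly independent over $\mathbb Q$,
then $x(q)=(\sum_i\alpha_iq_i)\,\mathrm{Id}$ satisfies dSKP on every octahedron.
Moreover $x(q)-x(q')$ is invertible for all $q\neq q'$.
\end{example}

\subsection{Tilings and moves}\label{sec:tilings}

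Two points $q,q'\in\Lambda$ are \emph{separated} if there are no four indices in
cyclic order at which $q-q'$ is alternately positive and negative. For indicator
vectors of $k$-subsets, this is the weak separation of Leclerc and
Zelevinsky~\cite{LZ}. Let $u_1,\dots,u_N$ be the vertices of a convex polygon in
counterclockwise order, and let $\pi(q)=\sum q_iu_i$. Disjoint arcs of vertices
have disjoint convex hulls, so distinct separated points have distinct
projections.

A \emph{white cell} is a subset $\{\mu-e_i:i\in I\}$ of $\Lambda$, and a
\emph{black cell} is a subset $\{\mu+e_i:i\in I\}$ of $\Lambda$, where
$|I|\geq3$. An \emph{edge} is a set of either form with $|I|=2$; it then has both
forms. A cell projects to the vertices of a convex polygon, and the cyclic order
of $I$ runs counterclockwise along its boundary.

\begin{definition}
A \emph{tiling} is a set of cells, with pairwise separated vertices, whose
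polygons form a locally finite edge-to-edge tiling of the plane or of a polygon.
It is called \emph{unbounded} in the first case. An \emph{initial surface} is a
tiling in which adjacent cells have different colours.
\end{definition}

In an octahedron, let $\w_s$ be the white triangle of vertices without the index
$s$, and let $\bl_s$ be the black triangle of vertices with the index $s$. The
triangles $\w_2,\w_4,\bl_1,\bl_3$ around $[13]$ tile the parallelogram spanned
by the projected equator. So do the triangles $\w_1,\w_3,\bl_2,\bl_4$ around
$[24]$. There are two kinds of \emph{moves}:
\begin{itemize}
\item \emph{cutting} a cell along a diagonal, and conversely \emph{gluing} two
adjacent cells of the same colour;
\item a \emph{flip}, which replaces the four triangles around one pole of an
octahedron by the four triangles around the other pole.
\end{itemize}
Flips preserve separation, see Lemma~\ref{lem:octa}, so moves turn tilings into
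tilings. A point $p$ is \emph{accessible} from $\Sigma$ if finitely many moves
lead from $\Sigma$ to a tiling that has $p$ as a vertex.

Now let a matrix $a_f\in M_r(\C)$ be given at each vertex $f$. A cut or a gluing
keeps these data. It is \emph{regular} if the difference of the values at the
ends of the diagonal is invertible. A flip is \emph{regular} if there is a value
at the new pole for which dSKP holds, and the new pole then receives this value.
Propagating data along regular moves is what we call the \emph{dSKP recurrence}.
If $x$ satisfies dSKP on all of $\Lambda$, then every move is regular for $x$,
and the recurrence computes the values of $x$.

\subsection{Weakly separated collections}\label{sec:ws}

Let $2\leq k\leq N-2$. We view $k$-subsets of $[N]$ as points of $\Lambda$ by
translating their indicator vectors. A \emph{maximal collection} is a maximal
set of pairwise separated $k$-subsets. If it contains the equator and one pole
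of an octahedron, exchanging the poles is called a \emph{mutation}.

\begin{theorem}[\cite{OPS,OS}]\label{thm:ws}
\leavevmode
\begin{enumerate}
\item The maximal cells contained in a maximal collection form an initial
surface that covers a polygon and has this collection as its vertex set
\textup{(}\cite{OPS}; see \cite[Section~4]{OS}, where colours are
reversed\textup{)}.
\item Any two maximal collections are joined by a chain of mutations through
maximal collections that contain their intersection
\textup{(}\cite[Theorem~1.2]{OS}\textup{)}.
\end{enumerate}
\end{theorem}

The four triangles around a mutated pole cover a neighbourhood of it, so this
pole lies in exactly four cells. Hence a mutation is a flip, preceded by cuts
and followed by gluings. In particular, every $k$-subset is accessible from the
surface of every maximal collection.

\section{dSKP: explicit solution}\label{sec:solution}

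The main theorem is stated in Section~\ref{sec:main}. We study the vector spaces
attached to cells in Section~\ref{sec:local}, and we use them to build three
invariants of moves in Section~\ref{sec:invariance}. The proof is completed in
Section~\ref{sec:proof}.

\subsection{Definitions and main dSKP theorem}\label{sec:main}

A \emph{gap} of a nonempty set $P\subset[N]$ is a connected component of the
circle minus $P$. Let $P,Q\subset[N]$ be disjoint and nonempty. A \emph{block}
is a nonempty intersection of $Q$ with a gap of $P$, and we set
\[
E(P,Q)=\{\text{functions }Q\to\C\text{ that are constant on each block}\}
\,/\,\{\text{constants}\}.
\]
If $P\subset P'$ and $Q\supset Q'$, restriction of functions gives a map
$E(P,Q)\to E(P',Q')$. It is injective if $Q=Q'$ and surjective if $P=P'$.

Fix $p\in\Lambda$. If $c$ is an edge, a cell or an octahedron, let
\[
P(c)=\{i: q_i>p_i\text{ for some }q\in c\},\qquad
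Q(c)=\{i: q_i<p_i\text{ for some }q\in c\}.
\]
These sets are disjoint, since each coordinate varies by at most $1$ on $c$.
They are nonempty, since $c$ has a vertex other than $p$. Put
$E(c)=E(P(c),Q(c))$ and $n_c=\dim E(c)$. If $\e$ is an edge of a white cell $\w$
and of a black cell $\bl$, then $P(\e)=P(\w)$ and $Q(\e)=Q(\bl)$. So we have maps
\[
E(\w)\twoheadrightarrow E(\e)\hookrightarrow E(\bl),
\]
which we write as $\beta\mapsto\beta|_\e$ and $\beta\mapsto\beta|_\bl$.

Let $\Sigma$ be an initial surface from which $p$ is accessible. We will see in
Section~\ref{sec:invariance} that $E(c)=0$ for all but finitely many cells, and
for all boundary edges. Let $\cW=\bigoplus_\w E(\w)$ and
$\cB=\bigoplus_\bl E(\bl)$, where the sums run over the white and the black cells
of $\Sigma$.

\begin{definition}
The operator $K(a):\cW\otimes\C^r\to\cB\otimes\C^r$ is given by
\begin{equation}\label{eq:K}
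(K(a)\beta)_\bl=\sum_{\e=(f,f')}(a_{f'}-a_f)\,\beta_{\w(\e)}|_\bl .
\end{equation}
The sum is over the edges of $\bl$ that are interior to $\Sigma$, oriented
counterclockwise, and $\w(\e)$ is the white cell across $\e$. We write
$K(a)=\sum_fK_f\otimes a_f$ and set $m_f=\rk K_f$.
\end{definition}

Each $K_f$ involves only the cells around $f$, and $\sum_fK_f=0$. Let
$\cV=\bigoplus_f\im K_f$, and define
\[
A:\cW\to\cV,\quad A\beta=(K_f\beta)_f,\qquad\qquad
B:\cV\to\cB,\quad Bv=\sum_fv_f .
\]
Let $\ba$ be the endomorphism of $\cV\otimes\C^r$ that acts by $a_f$ on the
summand indexed by $f$. Maps that do not involve $a$ are extended by the
identity of $\C^r$. Then $BA=0$ and $K(a)=B\ba A$.

To pass to dimers, choose a reference block in every cell. The indicator
functions of the other blocks form a basis of $E(c)$, and we take these blocks
as the vertices of $G_p$ above $c$. Let $\w,\bl$ be adjacent cells, let $S,S'$ be
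vertices above $\w,\bl$, and let $S'_0$ be the reference block of $\bl$. The
corresponding entry of the map $E(\w)\to E(\bl)$ is
\[
\varphi_{(S,S')}=\mathbf 1_{S'\subset S}-\mathbf 1_{S'_0\subset S}\in\{0,1,-1\}.
\]
We join $S$ to $S'$ when it is nonzero, and we put
$\varphi_{(S',S)}=-\varphi_{(S,S')}$. An oriented edge $\vec e$ of $G_p$ crosses
an edge of $\Sigma$, whose endpoint on the right of $\vec e$ is denoted by
$f(\vec e)$. An \emph{oriented dimer configuration} $\vec\Ms$ is a perfect
matching $\Ms$ with an orientation of each of its edges. Number the white and
the black vertices, so that $\Ms$ has a signature. For $r=1$, expanding the
determinant gives
\begin{equation}\label{eq:Z}
Z(G_p,a):=\sum_{\vec\Ms}\sgn(\Ms)\prod_{\vec e\in\vec\Ms}
\varphi_{\vec e}\;a_{f(\vec e)}=\det K(a).
\end{equation}

\begin{theorem}\label{thm:main}
Let $N\geq4$ and $r\geq1$. Let $\Sigma$ be an initial surface, and let $p$ be an
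accessible point that is not a vertex of $\Sigma$.
\begin{enumerate}
\item The spaces $\cW$ and $\cB$ have the same dimension $n$, and
$\sum_fm_f=2n+1$. The map $A$ is injective and $B$ is surjective. Hence there
are $\eta\in\cV$ and $\theta\in\cV^*$ with $B\eta=0$, $\theta A=0$ and
$\theta(\eta)=1$.
\item Take any sequence of moves from $\Sigma$, stopped when $p$ first appears,
and any initial data $a$ for which these moves are regular. Then $K(a)$ is
invertible, and the value produced at $p$ is
\begin{equation}\label{eq:schur}
x(p)=\theta\ba\eta-(\theta\ba A)\,K(a)^{-1}(B\ba\eta).
\end{equation}
\item If moreover the $a_f$ are invertible, then
\[
\det x(p)=(-1)^{nr}\prod_f(\det a_f)^{m_f}\ \frac{\det K(a^{-1})}{\det K(a)} .
\]
For $r=1$ this is formula~\eqref{eq:ratio}.
\end{enumerate}
\end{theorem}

\begin{example}[The case $N=4$]
The map $q\mapsto(i,j,k)=(q_2+q_3,\,q_3+q_4,\,q_1+q_3)$ identifies $\Lambda$ with
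the lattice of~\cite{ATM1}, and we take $\pi(q)=(i,j)$. A point $q$ fails to be
separated from $0$ exactly when $|k|>|i|+|j|$. So the graph of a height function
consists of separated points. Above each unit square it forms either one
quadrilateral cell or two triangles of different colours. These are the crosses
and the wrenches of~\cite{Speyer}.

If $p$ lies above the surface, the vertices not separated from $p$ are those in
the open cone below $p$, that is, the internal faces of the graph
in~\cite{ATM1}. By Lemma~\ref{lem:support} below, $E(c)=\C^{\{1,3\}}/\C$ if $c$
contains such a vertex, and $E(c)=0$ otherwise. Thus $G_p$ is the
crosses-and-wrenches graph, and $K(a)$ is the transpose of the matrix $K$
of~\cite{ATM1}. For an internal face $f$ of degree $d$, the matrix $K_f$ is a
signed incidence matrix of a cycle of length $d/2$, so $m_f=d/2-1$. For an open
face, some coordinate of $f-p$ vanishes. The edges of $G_p$ around $f$ then all
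meet one cell, so $d\leq2$ and $m_f=1=\lceil d/2\rceil$. Therefore
\eqref{eq:ratio} is \cite[Theorem~3.4]{ATM1}.
\end{example}

\begin{example}[Multiplicity two]\label{ex:36}
Let $N=6$, $k=3$ and $p=135$. Take the maximal collection formed by the six
cyclic intervals and by $246$, $124$, $346$, $256$. Its surface has twelve
triangles. The six around $246$ have $P=\{2,4,6\}$ and $Q=\{1,3,5\}$, hence
multiplicity $2$. The other six have multiplicity $1$, so $n=9$. The exponents
are $4$ at $246$, $1$ at $123,345,156$, and $2$ at the six remaining vertices.
They add up to $19$.
\end{example}

\subsection{Local properties of the spaces $E(c)$}\label{sec:local}

We use two descriptions of $E(P,Q)$.
\begin{itemize}
\item[(D1)] It is the space of functions on the gaps of $P$ that meet $Q$, modulo
constants.
\item[(D2)] Record the jump of a function across each gap of $Q$. This
identifies $E(P,Q)$ with the space of functions on the gaps of $Q$ that have sum
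zero and are supported on the gaps that meet $P$.
\end{itemize}
In particular, $E(P,Q)\neq0$ if and only if $P$ and $Q$ alternate at some four
indices. In the proofs of this subsection we translate $p$ to $0$.

\begin{lemma}\label{lem:support}
Let $c$ be a cell or an edge. Then $E(c)\neq0$ if and only if some vertex of $c$
is not separated from $p$.
\end{lemma}

\begin{proof}
The ``if'' part is immediate. For the converse, the symmetry $q\mapsto-q$ lets us
assume that $c=\{\mu-e_i:i\in I\}$, so that $\sum\mu_i=1$ and
$P(c)=\{i:\mu_i>0\}$. If $E(c)\neq0$, then $|P(c)|\geq2$, and so
$Q_0=\{j:\mu_j<0\}$ is nonempty.

Suppose that $Q_0$ lies in one gap of $P(c)$. Another gap contains some
$j\in Q(c)$. Then $j\in I$ and $\mu_j=0$, and $\mu-e_j$ is not separated from
$0$.

Otherwise there are $j,j'\in Q_0$ such that both arcs between them meet $P(c)$.
Then $\mu-e_i$ is not separated from $0$, unless $\mu_i=1$ and $i$ is the only
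element of $P(c)$ on its arc. The positive coordinates of $\mu$ add up to at
least $3$, so this happens for at most one $i$. Since $|I|\geq2$, we are done.
\end{proof}

\begin{lemma}\label{lem:cut}
Let a cell $c$ be cut along a diagonal $\e$ into $c_1$ and $c_2$.
\begin{enumerate}
\item If $c$ is white, restriction identifies $E(c)$ with the space of pairs in
$E(c_1)\times E(c_2)$ that have the same image in $E(\e)$.
\item If $c$ is black, then $E(c_1)+E(c_2)=E(c)$ and $E(c_1)\cap E(c_2)=E(\e)$.
\end{enumerate}
In both cases $n_c=n_{c_1}+n_{c_2}-n_\e$.
\end{lemma}

\begin{proof}
Let $c=\{\mu-e_l:l\in I\}$ be white, with $\e$ given by the indices $i,j$. The
sets $c,c_1,c_2,\e$ have the same $P$, and $Q(c)=Q(c_1)\cup Q(c_2)$. We claim
that a gap of $P$ meeting both $Q(c_1)$ and $Q(c_2)$ also meets $Q(\e)$. If not,
it contains an index of $I$ strictly on each side of the chord $ij$. Being an
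arc, it contains $i$ or $j$, say $i$. Then $\mu_i\leq0$, so $i\in Q(\e)$, a
contradiction. Since $Q(\e)\neq\emptyset$, statement 1 follows from (D1).

For a black cell the claim holds with $P$ and $Q$ exchanged, and statement 2
follows from (D2).
\end{proof}

Now consider an octahedron, with sets $P,Q$ and space $O=E(P,Q)$. We have
$Q(\w_s)=Q$ and $P\setminus\{i_s\}\subset P(\w_s)\subset P$, so that
$W_s:=E(\w_s)$ is a subspace of $O$. Likewise $P(\bl_t)=P$ and
$Q\setminus\{i_t\}\subset Q(\bl_t)\subset Q$, so that $E(\bl_t)=O/C_t$ for a
subspace $C_t$. For $s\neq t$, the space of the edge $\w_s\cap\bl_t$ is the image
of $W_s$ in $O/C_t$. The equatorial edges are the $\w_{t+2}\cap\bl_t$, with
indices modulo $4$.

\begin{lemma}\label{lem:octa}
The following statements hold, as do their cyclic shifts.
\begin{enumerate}
\item $C_1\subset W_3$. Hence the space of $\w_3\cap\bl_1$ is $W_3/C_1$.
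\item If $p\neq[13]$, then $W_2+W_4=O$ and $C_1\cap C_3=0$.
\item If $p=[13]$, then $\dim O=1$, $W_1=W_3=O$, and $W_2=W_4=C_2=C_4=0$.
\item If $p\neq[13]$ is separated from $[13]$ and from the equator, then it is
separated from $[24]$. In particular, a flip of a tiling is a tiling.
\end{enumerate}
\end{lemma}

\begin{proof}
Each coordinate $i_s$ takes two values on the octahedron, so $i_s\in P\cup Q$.

1. If $C_1\neq0$, it is spanned by the indicator function of $i_1$, and $i_1$ is
the only element of $Q$ in its gap of $P$. This gap contains neither $i_2$ nor
$i_4$, so $i_3$ is not one of its endpoints. It is therefore also a gap of
$P(\w_3)$, and the indicator function lies in $W_3$.

2. The sets $P(\w_2)$ and $P(\w_4)$ have union $P$. They both contain the
indices at which $[13]-p$ is positive, and there is at least one such index. So
$W_2+W_4=O$ by (D2). Similarly $Q(\bl_1)$ and $Q(\bl_3)$ cover $Q$ and intersect.
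A function that is constant on both is constant, so $C_1\cap C_3=0$.

3. Here $P=\{i_2,i_4\}$ and $Q=\{i_1,i_3\}$. The sets $P(\w_2),P(\w_4)$ are
singletons, while $P(\w_1)=P(\w_3)=P$ and $Q(\bl_2)=Q(\bl_4)=Q$.

4. Lemma~\ref{lem:support} gives $W_2=W_4=0$, so $O=0$ by statement 2. Thus
$W_1=0$, and Lemma~\ref{lem:support} applies to $[24]\in\w_1$.
\end{proof}

\subsection{Invariance under moves}\label{sec:invariance}

In this subsection $\cT$ is any tiling from which $p$ is accessible. In a tiling
that contains $p$, all vertices are separated from $p$. Moves change finitely
many vertices, and none on the boundary. By Lemma~\ref{lem:support}, $E(c)$
therefore vanishes for all but finitely many cells of $\cT$, and for all its
boundary edges.

We consider families $(\beta_c)$ indexed by white cells and edges. A family is
\emph{compatible} if $\beta_\e=\beta_\w|_\e$ whenever $\e$ is an edge of $\w$.
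\begin{itemize}
\item $\cH(\cT,a)$ is the space of compatible families
$\beta_c\in E(c)\otimes\C^r$ such that, for every black cell $\bl$,
\[
\sum_{\e=(f,f')\in\partial\bl}(a_{f'}-a_f)\,\beta_\e|_\bl=0 .
\]
\item For a vertex $f$, $\Gamma_f$ is the space of compatible families
$\beta_c\in E(c)$, indexed only by the white cells and edges that contain $f$,
such that the two edges at $f$ of any black cell $\bl\ni f$ give the same element
of $E(\bl)$.
\end{itemize}
With $|\w|$ denoting the number of vertices of $\w$, we also define
\begin{align*}
\delta(\cT)&=\sum_\w\Bigl(n_\w-\frac12\sum_{\e\in\partial\w}n_\e\Bigr)
-\sum_\bl\Bigl(n_\bl-\frac12\sum_{\e\in\partial\bl}n_\e\Bigr),\\
\chi(\cT)&=\sum_\w(|\w|-2)\,n_\w-\sum_f\dim\Gamma_f
+\mathbf 1_{p\text{ is a vertex of }\cT}.
\end{align*}

On the initial surface $\Sigma$, every edge with $n_\e\neq0$ lies in one white and
one black cell. Moreover $\Gamma_f$ is the kernel of $K_f$ on
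$\bigoplus_{\w\ni f}E(\w)$, so that $m_f=\sum_{\w\ni f}n_\w-\dim\Gamma_f$. If $p$
is not a vertex of $\Sigma$, we obtain
\begin{equation}\label{eq:meaning}
\cH(\Sigma,a)\cong\ker K(a),\qquad
\delta(\Sigma)=\dim\cW-\dim\cB,\qquad
\chi(\Sigma)=\sum_fm_f-2\dim\cW .
\end{equation}

\begin{proposition}\label{prop:invariance}
Every move preserves $\delta$ and $\chi$. A move that is regular for $a$
preserves $\dim\cH(\cT,a)$.
\end{proposition}

\begin{proof}
\emph{Cutting a cell along $\e=(f,f')$.} The invariance of $\delta$ is the last
assertion of Lemma~\ref{lem:cut}.

Let the cell $c$ be white. By Lemma~\ref{lem:cut}, the spaces $\cH$, $\Gamma_f$
and $\Gamma_{f'}$ are unchanged. At each of the $|c_i|-2$ other vertices $g$ of
$c_i$, the old $\Gamma_g$ maps onto the new one, and the kernel is that of
$E(c)\to E(c_i)$. Hence $\sum_g\dim\Gamma_g$ decreases by
$\sum_{i=1,2}(|c_i|-2)(n_c-n_{c_i})$. As $|c|-2=(|c_1|-2)+(|c_2|-2)$, the first
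sum in $\chi$ decreases by the same amount.

Let $c$ be black. Its equation in $\cH$ has the form $s_1+s_2=0$ with
$s_i\in E(c_i)\otimes\C^r$. By Lemma~\ref{lem:cut}, it holds if and only if
$s_1=-s_2\in E(\e)\otimes\C^r$. Since $a_{f'}-a_f$ is invertible, this means that
there is a $\beta_\e$, necessarily unique, that solves the equations of $c_1$ and
$c_2$. In the same way, the two edges of $c$ at $f$ give the same element of
$E(c)$ if and only if both give an element $\beta_\e\in E(\e)$. So $\Gamma_f$ and
$\Gamma_{f'}$ are unchanged. The other spaces $\Gamma_g$ are unchanged because
$E(c_i)\to E(c)$ is injective.

\medskip
\emph{Flipping $[13]$ to $[24]$.} We describe the contribution of the four old
triangles in a form that is invariant under the cyclic shift of $1,2,3,4$. This
suffices, since the shift exchanges the old triangles and the new ones.

For $\delta$, the edges at the pole cancel. By Lemma~\ref{lem:octa}, the
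equatorial edges have dimensions $\dim W_{t+2}-\dim C_t$. The contribution is
therefore
\[
\frac12\sum_{s=1}^4(\dim W_s+\dim C_s)-2\dim O .
\]

For $\cH$, we omit the factor $\C^r$ from the notation. A family on the old
triangles consists of $\beta_2\in W_2$, $\beta_4\in W_4$ and two classes
$\bar\beta_3\in W_3/C_1$, $\bar\beta_1\in W_1/C_3$. The equations of $\bl_1$ and
$\bl_3$ say that $R_1\in C_1$ and $R_3\in C_3$. Now $\beta_3$ occurs in $R_1$ with
an invertible coefficient and does not occur in $R_3$, and symmetrically for
$\beta_1$. So the two classes have unique lifts $\beta_3\in W_3$, $\beta_1\in W_1$
with $R_1=R_3=0$. By Lemma~\ref{lem:dskp}, the families on the old triangles thus
correspond bijectively to the elements of
\[
\{(\beta_1,\dots,\beta_4)\in W_1\times\dots\times W_4:\ R_1=R_2=R_3=R_4=0\}.
\]
The value on the equatorial edge $\w_{t+2}\cap\bl_t$ is $\beta_{t+2}$ modulo $C_t$.
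This description is invariant under the shift, and the rest of the tiling sees
only these four values.

For $\chi$, consider first the equatorial vertex $[12]$. Before the flip, the
part of a family in $\Gamma_{[12]}$ inside the parallelogram is an element
$\beta\in W_4$ whose class modulo $C_1$ lies in $W_3/C_1$. After the flip, it is
an element $\beta\in W_3$ whose class modulo $C_2$ lies in $W_4/C_2$. Both
conditions say that $\beta\in W_3\cap W_4$, and in both cases the values on the
two equatorial edges are the classes of $\beta$ modulo $C_1$ and modulo $C_2$. So
$\Gamma_{[12]}$ is unchanged, and the same holds at the other equatorial
vertices. At the old pole,
\[
\Gamma_{[13]}=\{(\beta_2,\beta_4)\in W_2\times W_4:\ \beta_2-\beta_4\in C_1\cap C_3\}.
\]
Statements 2 and 3 of Lemma~\ref{lem:octa} now give, in all cases,
\[
\dim W_2+\dim W_4-\dim\Gamma_{[13]}+\mathbf 1_{p=[13]}=\dim O .
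\]
The right-hand side is invariant under the shift, which ends the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Let $\Sigma=\cT_0,\cT_1,\dots,\cT_\ell$ be the sequence of tilings, with $p$ a
vertex of $\cT_\ell$ only. All spaces $E(c)$ of $\cT_\ell$ vanish. So every cell
with $E(c)\neq0$ in some $\cT_t$ is removed by a later move. Only the values at
the vertices of removed cells play a role, and we discard the others. The
initial data then range over a finite-dimensional vector space. Those for which
all moves are regular form a Zariski open set $U$, on which the propagated
values are regular functions. It contains the data of Example~\ref{ex:linear}.

\medskip
\emph{Step 1: dimensions.} We have $\delta(\cT_\ell)=0$, $\chi(\cT_\ell)=1$ and
$\cH(\cT_\ell,\cdot)=0$. Proposition~\ref{prop:invariance} and
\eqref{eq:meaning} give $\dim\cW=\dim\cB=n$ and $\sum m_f=2n+1$. They also show
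that $K(a)=B\ba A$ is invertible for all $a\in U$. As $U\neq\emptyset$, the map
$A$ is injective and $B$ is surjective. So $\ker B/\im A$ is a line, and
statement 1 follows.

Write $\cV=V_1\oplus V_2\oplus V_3$, where $V_1=\im A$, $V_2=\C\eta$, and $V_3$ is
a complement of $V_1$ in $\ker\theta$. Identify $V_1$ with $\cW$ through $A$, and
$V_3$ with $\cB$ through $B$. In the resulting block decomposition,
$\ba_{31}=K(a)$, and the right-hand side of \eqref{eq:schur} is
\[
Y=\ba_{22}-\ba_{21}\ba_{31}^{-1}\ba_{32}.
\]

\emph{Step 2: sending $x(p)$ to infinity.} Let $z=x(p)$. Let $U'\subset U$ be the
open set on which $v-z$ is invertible for every value $v$ carried by
$\cT_0,\dots,\cT_{\ell-1}$. It contains the data of Example~\ref{ex:linear}, so it
is dense. Take $a\in U'$, and replace every such value $v$ by $y=(v-z)^{-1}$. By
Lemma~\ref{lem:dskp}, the first $\ell-1$ moves are regular for $y$ and propagate
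$y$. Hence
\[
\dim\ker K\bigl((a-z)^{-1}\bigr)=\dim\cH(\cT_{\ell-1},y).
\]

The last move is a flip, which we label so that $p=[13]$. In $\cT_{\ell-1}$, the
only vertex not separated from $p$ is $[24]$. So the only cells with
$E(c)\neq0$ are the four triangles around $[24]$, and the equatorial edges carry
the zero space. By Lemma~\ref{lem:octa}, $\cH(\cT_{\ell-1},y)$ is the space of
$(\beta_1,\beta_3)\in\C^r\times\C^r$ that solve $R_2=R_4=0$, written with $y$ in
place of $x$ and with $\beta_2=\beta_4=0$. This system is equivalent to
\begin{align*}
R_2&=(y_{24}-y_{23})\beta_1+(y_{12}-y_{24})\beta_3=0,\\
R_2+R_4&=(y_{34}-y_{23})\beta_1+(y_{12}-y_{14})\beta_3=0 .
\end{align*}
By \eqref{eq:limit}, the two equations express $\beta_1$ through $\beta_3$ in the
same way. Therefore the kernel of $K((a-z)^{-1})=B(\ba-z)^{-1}A$ has dimension
$r$.

\medskip
\emph{Step 3: the Schur complement.} Let $\beta$ be in this kernel, and put
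$v=(\ba-z)^{-1}A\beta$. Then $Bv=0$, so $v=(v_1,v_2,0)$. Moreover $(\ba-z)v$ lies
in $V_1\otimes\C^r$. Since $z$ acts only on the factor $\C^r$, this means that
\[
\ba_{31}v_1+\ba_{32}v_2=0,\qquad \ba_{21}v_1+(\ba_{22}-z)v_2=0 .
\]
The first equation determines $v_1$ from $v_2$, so the map $\beta\mapsto v_2$ is
injective. By Step 2 its image is all of $\C^r$. The second equation becomes
$(Y-z)v_2=0$. Thus $Y=x(p)$ on $U'$. Both sides are regular on $U$, so they agree
on $U$, which proves statement 2.

\medskip
\emph{Step 4: the ratio.} We have $K(a^{-1})=(\ba^{-1})_{31}$ and
$\det\ba=\prod_f(\det a_f)^{m_f}$. Apply Jacobi's identity for complementary
minors. Its sign is $(-1)^{n(n+1)r^2}=1$ here, so
\[
\det\ba\cdot\det K(a^{-1})
=\det\begin{pmatrix}\ba_{21}&\ba_{22}\\ \ba_{31}&\ba_{32}\end{pmatrix}
=(-1)^{nr}\det K(a)\,\det Y .
\]
This is statement 3.\qed

\section{Accessible points and degree growth}\label{sec:access}

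For maximal collections, accessibility was settled in Section~\ref{sec:ws}. We
now treat unbounded surfaces. Together with Theorem~\ref{thm:main}, the next
result proves Theorem~\ref{thm:intro}.

\begin{proposition}\label{prop:access}
A point $p\in\Lambda$ is accessible from an unbounded tiling if and only if it is
separated from all but finitely many of its vertices.
\end{proposition}

\begin{proof}
Necessity was noted in Section~\ref{sec:invariance}. Let $X$ be the set of
vertices not separated from $p$, and assume that it is finite.

Suppose first that $X=\emptyset$. There are a cell $c$ and a point $y$ in its
convex hull with $\pi(y)=\pi(p)$. By Lemma~\ref{lem:support}, $P(c)$ and $Q(c)$
lie in disjoint arcs. They contain the positive and the negative indices of
$y-p$, so $\pi(y-p)=0$ forces $y=p$. The only lattice points in the convex hull
of a cell are its vertices. Hence $p$ is a vertex.

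In general, triangulate the cells that meet $X$. Let $\Omega$ be the region
covered by the triangles that meet $X$, and let $X\sqcup D$ be their vertex set.
After a translation, $X\cup D\cup\{p\}$ lies in a box $\prod_i[0,M_i]$, inside a
hyperplane $\sum q_i=k$. For $q$ in this part of the box, let
\[
\iota(q)=\{(i,t):1\leq t\leq q_i\}\ \subset\ \{(i,t):1\leq t\leq M_i\}.
\]
We order the ground set lexicographically, and we call a \emph{row} the set of
its elements with a given $i$. Rows are intervals, so $q,q'$ are separated if and
only if $\iota(q),\iota(q')$ are. Also, $\iota$ maps cells to cells of the same
colour.

Choose maximal collections $\cC\supset\iota(X\cup D)$ and
$\cC'\supset\iota(D\cup\{p\})$. By Theorem~\ref{thm:ws}, they are joined by
mutations that keep $\iota(D)$. We follow these mutations by moves inside
$\Omega$, maintaining the following property:
\begin{quote}
$\Omega$ is a union of triangles. Its vertex set is $X'\sqcup D$, where $X'$ lies
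in the interior of $\Omega$ and in the box, and $\iota(X'\cup D)$ is contained in
the current collection.
\end{quote}
If a mutation removes no element of $\iota(X')$, we do nothing. Suppose that it
removes $\iota(f)$, with $f\in X'$. The triangles around $f$ form maximal fans of
one colour. Each fan makes up a cell, so it has angle less than $\pi$ at $f$.
Since colours alternate, there are at least four fans. An edge between two fans
is mapped by $\iota$ into both a white and a black cell of the current
collection. There are only four such edges at $\iota(f)$, those leading to the
equator of the mutation. So there are exactly four fans, and they are separated
by edges that lead to preimages of this equator.

Two distinct sets of the form $\iota(q)$ cannot differ by an exchange within one
row. So cyclically consecutive indices of the mutation lie in different rows,
and as rows are intervals, all four do. It follows that $f$ and the four
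preimages are a pole and the equator of an octahedron of $\Lambda$. Each
coordinate of its other pole is that of an equatorial vertex. So this pole lies
in the box, and $\iota$ maps it to the set created by the mutation. By gluings
and cuts, retriangulate each fan so that it has a single triangle at $f$. Then
flip. These moves take place in the triangles around $f$, so the property is
maintained.

At the end of the chain, the vertices in $\Omega$ have images in $\cC'$, and the
other vertices are original vertices outside $X$. All are separated from $p$, so
$p$ is a vertex by the first case.
\end{proof}

We now give surfaces, for every $N$, from which all points are accessible. The
construction is the standard dualization method, used for $N=5$
in~\cite{BKSZ}. Let the $u_i$ form a regular polygon centred at $0$, and let
$\Pi=\{(\langle\xi,u_i\rangle)_i:\xi\in\R^2\}$. Up to scale, $\pi$ is the
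orthogonal projection onto $\Pi$. For generic $\gamma\in\Lambda\otimes\R$, the
Voronoi cells of $\Lambda$ cut out a trivalent power diagram on $\gamma+\Pi$. Its
dual triangulation is the projection of a set of two-dimensional Delaunay faces
of $\Lambda$, and these are black and white triangles.

The vertices are pairwise separated. Indeed, let $y,y'\in\gamma+\Pi$ be interior
to the Voronoi cells of $q,q'$. The coordinates of $y-q$ differ from one another
by less than $1$, and so do those of $y'-q'$. Hence $q_i>q'_i$ and $q_j<q'_j$
imply $(y-y')_i>(y-y')_j$. As $y-y'\in\Pi$, a line separates all such $u_i$ from
all such $u_j$. Gluing triangles of the same colour, we get an unbounded initial
surface $\Sigma_\gamma$.

\begin{corollary}\label{cor:degree}
Every $p\in\Lambda$ is accessible from $\Sigma_\gamma$. For $r=1$, the value $x(p)$
is a ratio of polynomials of degree $O(1+\|p\|^2)$ in the initial data.
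\end{corollary}

\begin{proof}
Every vertex $f$ satisfies $(f-p)_i=\langle\xi,u_i\rangle+O(1+\|p\|)$ for some
$\xi$ with $\|\xi\|$ comparable to $\|\pi(f)\|$. Suppose that $\|\xi\|$ exceeds a
large constant times $1+\|p\|$. Then $(f-p)_i$ has the sign of
$\langle\xi,u_i\rangle$, except possibly at one index next to each of the two sign
changes. So $f$ is separated from $p$. Thus only $O(1+\|p\|^2)$ vertices are not,
and Proposition~\ref{prop:access} applies. Since $n_c<N/2$, we get
$n=O(1+\|p\|^2)$. Finally, $Z(G_p,a)$ is homogeneous of degree $n$, and has degree
at most $m_f$ in $a_f$. So the numerator of \eqref{eq:ratio} is a polynomial of
degree $\sum m_f-n=n+1$.
\end{proof}

\section{The dKP recurrence}\label{sec:dkp}

Let $\Sigma$ be the surface of a maximal collection $\cC$ of $k$-subsets of $[N]$,
and let $p\notin\cC$ be a $k$-subset. Given $\Delta=(\Delta_f)_{f\in\cC}$, define
$L(\Delta):\cW\to\cB$ by \eqref{eq:K}, with $a_{f'}-a_f$ replaced by
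\[
\frac{\sgn(j-i)}{\Delta_f\Delta_{f'}},\qquad\text{where } f'=f-e_i+e_j .
\]
Its determinant is taken in the bases of Section~\ref{sec:main}.

\begin{theorem}\label{thm:dkp}
The maximal minors $\Delta_I$ of a generic $k\times N$ matrix satisfy
\[
\Delta_p=\pm\prod_{f\in\cC}\Delta_f^{m_f}\ \det L(\Delta).
\]
\end{theorem}

\begin{proof}
Let $D(\Delta)=\prod_f\Delta_f^{m_f}\det L(\Delta)$. Take a generic
$(k+1)\times N$ matrix. Denote by $\sigma^-$, $\tau$, $\tau'$ and $\sigma^+$ the
maximal minors of its rows $1,\dots,k-1$, of its rows $1,\dots,k$, of its rows
$1,\dots,k-1,k+1$, and of all its rows. For $f'=f-e_i+e_j$, the Desnanot--Jacobi
identity reads
\[
\tau_f\tau'_{f'}-\tau_{f'}\tau'_f=\sgn(j-i)\,\sigma^-_{f\cap f'}\,\sigma^+_{f\cup f'}.
\]
Hence $x=\tau'/\tau$ satisfies
\[
x_{f'}-x_f=\frac{\sgn(j-i)\,\sigma^-_{f\cap f'}\,\sigma^+_{f\cup f'}}{\tau_f\tau_{f'}},
\qquad
x_{f'}^{-1}-x_f^{-1}
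=-\frac{\sgn(j-i)\,\sigma^-_{f\cap f'}\,\sigma^+_{f\cup f'}}{\tau'_f\tau'_{f'}} .
\]
When the first formula is inserted in \eqref{eq:dskp}, all minors cancel and the
signs multiply to $-1$. So $x$ satisfies dSKP.

The set $f\cap f'$ depends only on the black cell, and $f\cup f'$ only on the
white cell. Therefore $K(x)=S^-L(\tau)S^+$ and $K(x^{-1})=-S^-L(\tau')S^+$, with
the same invertible diagonal matrices $S^\pm$. Theorem~\ref{thm:main} gives
\[
\frac{\tau'_p}{\tau_p}=\frac{D(\tau')}{D(\tau)} .
\]
In other words, the rational function $D(\Delta)/\Delta_p$ of a $k\times N$ matrix
does not depend on the last row. Since $\sum m_f=2n+1$, it is homogeneous of
degree $0$ in the minors, hence invariant under permutations of the rows. So it
is a constant $\kappa$.

Clearing denominators, we find that $\kappa$ times a product of minors is a
polynomial with integer coefficients in the entries. A product of minors is
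primitive by Gauss's lemma, so $\kappa\in\Z$. Finally, the proof of
Proposition~\ref{prop:invariance} is valid over any field. For a generic matrix
in any positive characteristic, it shows that $K(x)$ is invertible, and hence so
is $L(\tau)$. Thus no prime divides $\kappa$, and $\kappa=\pm1$.
\end{proof}

\begin{example}
In Example~\ref{ex:36}, set $\Delta_f=1$ for all $f\in\cC$. The $9\times9$ matrix
$L$ then has determinant $\pm14$. Accordingly, five three-term Pl\"ucker
relations give $\Delta_{236}=2$, $\Delta_{356}=3$,
$\Delta_{136}=\Delta_{235}=5$, and $\Delta_{135}=(3+5\cdot5)/2=14$.
\end{example}

\begin{thebibliography}{NCWQ84}

\bibitem[ABS12]{ABS} V.~E. Adler, A.~I. Bobenko and Yu.~B. Suris.
Classification of integrable discrete equations of octahedron type.
\emph{Int. Math. Res. Not.}, 2012(8):1822--1889, 2012.

\bibitem[AdTM22a]{ATM1} N.~C. Affolter, B.~de~Tili\`ere and P.~Melotti.
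The Schwarzian octahedron recurrence (dSKP equation) I: explicit solutions.
arXiv:2208.00239.

\bibitem[AdTM22b]{ATM2} N.~C. Affolter, B.~de~Tili\`ere and P.~Melotti.
The Schwarzian octahedron recurrence (dSKP equation) II: geometric systems.
arXiv:2208.00244.

\bibitem[AEKOW25]{AEKOW} N.~Anderson, M.~Elkin, E.~Kelley, N.~Ovenhouse and
K.~Wright. Local statistics of the $M_n$-dimer model. arXiv:2508.19224.

\bibitem[Aff21]{Aff} N.~C. Affolter. Miquel dynamics, Clifford lattices and the
dimer model. \emph{Lett. Math. Phys.}, 111, 2021.

\bibitem[AGGR26]{AGGR} N.~Affolter, T.~George, M.~Glick and S.~Ramassamy.
Multiple cluster algebra structures for TCD maps I: theoretical framework.
arXiv:2601.08944.

\bibitem[BB17]{BB} K.~Baur and D.~Bogdanic. Extensions between Cohen--Macaulay
modules of Grassmannian cluster categories. \emph{J. Algebraic Combin.}, 45,
2017.

\bibitem[BBG26]{BBG} T.~Berggren, A.~Borodin and T.~George. Dimer models on
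astroidal zig-zag graphs. arXiv:2605.03896.

\bibitem[BKSZ90]{BKSZ} M.~Baake, P.~Kramer, M.~Schlottmann and D.~Zeidler.
Planar patterns with fivefold symmetry as sections of periodic structures in
4-space. \emph{Int. J. Mod. Phys. B}, 4, 1990.

\bibitem[DK19]{DK} A.~Doliwa and J.~Kosiorek. Quadrangular sets in projective
line and in Moebius space, and geometric interpretation of the non-commutative
discrete Schwarzian Kadomtsev--Petviashvili equation. arXiv:1903.11952.

\bibitem[DN91]{DN} I.~Ya. Dorfman and F.~W. Nijhoff. On a (2+1)-dimensional
version of the Krichever--Novikov equation. \emph{Phys. Lett. A},
157:107--112, 1991.

\bibitem[Dol09]{Doliwa} A.~Doliwa. Desargues maps and the Hirota--Miwa equation.
arXiv:0906.1000.

\bibitem[JKS16]{JKS} B.~T. Jensen, A.~King and X.~Su. A categorification of
Grassmannian cluster algebras. \emph{Proc. Lond. Math. Soc.}, 113, 2016.

\bibitem[KLRR22]{KLRR} R.~Kenyon, W.~Y. Lam, S.~Ramassamy and M.~Russkikh.
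Dimers and circle patterns. \emph{Ann. Sci. \'Ec. Norm. Sup\'er.},
55(3):863--901, 2022.

\bibitem[KO23]{KO} R.~Kenyon and N.~Ovenhouse. Higher-rank dimer models.
arXiv:2312.03087.

\bibitem[KS02]{KS} B.~G. Konopelchenko and W.~K. Schief. Menelaus' theorem,
Clifford configurations and inversive geometry of the Schwarzian KP hierarchy.
\emph{J. Phys. A}, 35:6125--6144, 2002.

\bibitem[LZ98]{LZ} B.~Leclerc and A.~Zelevinsky. Quasicommuting families of
quantum Pl\"ucker coordinates. \emph{Amer. Math. Soc. Transl. Ser. 2}, 181, 1998.

\bibitem[MS16]{MSc} B.~R. Marsh and J.~S. Scott. Twists of Pl\"ucker coordinates
as dimer partition functions. \emph{Comm. Math. Phys.}, 341, 2016.

\bibitem[MS17]{MSp} G.~Muller and D.~E Speyer. The twist for positroid varieties.
\emph{Proc. Lond. Math. Soc.}, 115, 2017.

\bibitem[NCWQ84]{NCWQ} F.~W. Nijhoff, H.~W. Capel, G.~L. Wiersma and
G.~R.~W. Quispel. B\"acklund transformations and three-dimensional lattice
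equations. \emph{Phys. Lett. A}, 105:267--272, 1984.

\bibitem[OPS15]{OPS} S.~Oh, A.~Postnikov and D.~E Speyer. Weak separation and
plabic graphs. \emph{Proc. Lond. Math. Soc.}, 110, 2015.

\bibitem[OS14]{OS} S.~Oh and D.~E Speyer. Links in the complex of weakly
separated collections. arXiv:1405.5191.

\bibitem[Spe07]{Speyer} D.~E Speyer. Perfect matchings and the octahedron
recurrence. \emph{J. Algebraic Combin.}, 25(3):309--348, 2007.

\end{thebibliography}

\end{document}
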